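\documentclass[journal, draftclsnofoot, onecolumn, 12pt]{IEEEtran}
\usepackage{mathtools, amsthm, amssymb, bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Fundamental Limits of Combinatorial Multi-Access Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short, self-contained proof of the theorem of Brunero and Elia that determines the optimal worst-case load of multi-access coded caching with generalized combinatorial topology and uncoded placement. We order the caches and follow one quantity: the number of users whose caches all come before the first copy of a given bit. A comparison of two libraries shows that its average over the bits is a lower bound on the load. Under a random order its mean is the load of the known scheme, and this mean is convex in the number of copies because the quantity is a minimum. The proof uses no index coding result, no enumeration of permutations and no calculus. A few more lines recover the two known bounds for connectivity ensembles, and show that under the Maddah-Ali--Niesen placement no topology with the same numbers of caches per user outperforms the combinatorial one.
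\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{oded} caching~\cite{MAN} lowers the traffic on a broadcast link by filling caches so that one transmission can later serve several different requests. When every user has a cache of its own, the caches hold plain copies of library bits, and there are at least as many files as users, the Maddah-Ali--Niesen (MAN) scheme is exactly optimal~\cite{WTP, YMA}. The method behind this result has since been carried over to many other networks, among them networks with shared caches~\cite{PUE}.

\subsection{Multi-Access Coded Caching}

In Multi-Access Coded Caching (MACC), a user can read several caches. The model first appeared in~\cite{HKD} with a cyclic topology. Muralidhar, Katyal and Rajan~\cite{MKR} later attached one user to every set of $\lambda$ out of $\Lambda$ caches, and showed that one transmission can serve $\binom{t+\lambda}{\lambda}$ users when each bit is stored $t$ times. Brunero and Elia~\cite{BE} allowed all values of $\lambda$ to coexist, with arbitrary multiplicities, and proved that the resulting scheme is optimal under uncoded placement. The same proof is given for a single $\lambda$ in~\cite{BEisit}.

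Their converse converts delivery into an index coding problem and invokes the acyclic subgraph bound of~\cite{Arb}. It then exhibits an acyclic set for each demand and each permutation of the caches, proving acyclicity by a decomposition into levels. Next, it counts the appearances of each subfile over all distinct demands and all permutations. The resulting linear program is solved through a convexity lemma, whose proof differentiates a product of $\lambda$ rational functions twice and checks the signs of the terms.

Subsequent work has treated coded placement~\cite{NR} and topologies built from designs~\cite{CWEC}. The recent converses for arbitrary topologies~\cite{Yang} and for the cyclic topology~\cite{WWCC} also rest on the acyclic bound. For dedicated caches, a compact form of the argument appears in~\cite{Tun}, where the users are ordered at random and convexity comes from Pascal's rule. We know of no later proof of the theorem of~\cite{BE}.

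\subsection{Contributions}

We prove the main theorem of~\cite{BE}, for all its parameters, from a single definition. Given an order of the caches, let $Y(\cT)$ be the number of users whose caches all precede the set of caches $\cT$. Three observations make up the converse.
\begin{enumerate}
\item The load is at least the average of $Y$ over the sets of caches that store the library bits. Choosing one extremal bit proves this, in place of the index coding reduction, the cited bound and the acyclicity lemma.
\item The sum of $Y$ over the sets of size $t$ is the number of transmissions of the scheme. Cutting an ordered set in two proves this, in place of the enumeration of demands and permutations.
\item The value $Y(\cT)$ is a minimum over the caches in $\cT$. This gives monotonicity and convexity in one line, for all $\lambda$ together and without any formula for the load.
\end{enumerate}
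The first and third observations hold for every topology. As a result, the two ensemble bounds of~\cite{BE} follow in one paragraph. We also answer the question, raised in the conclusions of~\cite{BE}, of whether the combinatorial topology is the best one under the MAN placement.

The contribution is the organization around $Y$, and in particular the second and third observations. The other ideas are borrowed. The scheme is that of~\cite{MKR, BE}. The bits we select are those of the acyclic set in~\cite[Lemma~2]{BE}, and the plan of averaging over orders and then using convexity comes from~\cite{WTP, YMA}. Comparing two libraries is the confusability argument of index coding~\cite{BBJK, AHLSW}, applied directly to this set. Bitwise accounting appears in~\cite{YMA, KNL}, and cyclic shifts of a demand are a standard device, used for instance in~\cite{KNL}. The event that one set precedes another in a random order is familiar from the permutation proof of Bollob\'as's set-pair inequality~\cite{AS}. No result from these works is assumed below.

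\subsection{Paper Outline}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the entire proof of the main theorem. Sections~\ref{sec:ens} and~\ref{sec:man} prove the two further results, and Section~\ref{sec:concl} closes the paper.

\subsection{Notation}

We write $[n] = \{1, \dots, n\}$, $[0] = \emptyset$ and $[0:n] = \{0, \dots, n\}$. The coefficient $\binom{n}{k}$ is zero for $k > n$, the symbol $\oplus$ is bitwise XOR, and $z^+ = \max\{z, 0\}$. For a function $f$ on $[0:\Lambda]$, we write $\bar f$ for its piecewise linear interpolation on the real interval $[0, \Lambda]$.

\section{System Model}\label{sec:model}

A server holds a library of $N$ files $W_1, \dots, W_N$, each of $B$ bits, and broadcasts over a noiseless link to $K$ users, where $1 \le K \le N$. There are $\Lambda$ caches, each holding at most $MB$ bits, where $0 \le M \le N$.

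\subsection{Description of Connectivity}

User $k \in [K]$ reads the caches in a possibly empty set $\cU_k \subseteq [\Lambda]$. The \emph{connectivity}, or topology, is the list of the numbers $K_{\cU} = |\{k : \cU_k = \cU\}|$ for $\cU \subseteq [\Lambda]$. In the \emph{generalized combinatorial topology}, these numbers depend only on the size of the set: there are non-negative integers $K_0, \dots, K_\Lambda$ such that $K_{\cU} = K_{|\cU|}$. Thus $K = \sum_\lambda K_\lambda \binom{\Lambda}{\lambda}$.

\subsection{Worst-Case Load and Average Worst-Case Load}

A \emph{position} is a pair $x \in [N] \times [B]$, naming one bit of one file. An \emph{uncoded placement} copies the bit at position $x$ into a set of caches $\cT_x \subseteq [\Lambda]$, chosen before the requests and independently of the file contents. Adding the $\Lambda$ memory constraints gives
\begin{equation}\label{eq:memory}
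    \frac{1}{NB} \sum_x |\cT_x| \le \frac{\Lambda M}{N}.
\end{equation}
Once the demand $\bm d \in [N]^K$ is announced, the server sends a string of $\lfloor RB \rfloor$ bits, which may be any function of $\bm d$ and the library. The scheme has worst-case load $R$ if, for every demand and every library, each user $k$ recovers $W_{d_k}$ from $\bm d$, this string and its caches.\footnote{Allowing decoding errors does not change the results; see Remark~\ref{rem:error}.} For the generalized combinatorial topology, $R^\star_{\mathrm{comb}}(M)$ denotes the infimum of $R$ over all $B$ and all schemes with uncoded placement.

For a nonempty $\cI \subseteq [0:\Lambda]$, the ensemble $\cB_{\cI}$ consists of all connectivities with $K$ users in which $|\cU_k| \in \cI$ for every $k$. When an ensemble is served, one placement is used throughout, while the delivery may depend on the connectivity. The \emph{average worst-case load} is the mean of the worst-case load over a uniformly chosen member of $\cB_{\cI}$.

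\section{Main Results}\label{sec:results}

\subsection{Multi-Access Coded Caching with Generalized Combinatorial Topology}

The following is the main theorem of~\cite{BE}.

\begin{theorem}[{\cite[Theorem~1]{BE}}]\label{thm:main}
For the generalized combinatorial topology, let
\begin{equation}\label{eq:f}
    f(t) = \sum_{\lambda = 0}^{\Lambda - t} K_\lambda \frac{\binom{\Lambda}{t + \lambda}}{\binom{\Lambda}{t}}, \qquad t \in [0:\Lambda].
\end{equation}
Then $R^\star_{\mathrm{comb}}(M) = \bar f(\Lambda M/N)$ for every $M \in [0, N]$. That is, the optimal load under uncoded placement is the piecewise linear curve joining the points $(tN/\Lambda, f(t))$.
\end{theorem}

\begin{proof}
Section~\ref{sec:ach} gives the upper bound and Section~\ref{sec:conv} the lower bound.
\end{proof}

\subsection{Topology Ensembles and Other Topologies}

The cases $\cI = \{\lambda\}$ and $\cI = [0:\Lambda]$ of the next statement are Theorems~2 and~3 of~\cite{BE}.

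\begin{theorem}\label{thm:ens}
Let $P = \sum_{\lambda \in \cI} \binom{\Lambda}{\lambda}$. Under any fixed uncoded placement, the average worst-case load over $\cB_{\cI}$ is at least $\bar g(\Lambda M/N)$, where
\begin{equation}\label{eq:g}
    g(t) = \sum_{\lambda \in \cI} \left[ \frac{K}{P} \frac{\binom{\Lambda}{t + \lambda}}{\binom{\Lambda}{t}} + \frac{K}{|\cB_{\cI}|} \binom{\Lambda - t}{\lambda} \left( 1 - \frac{1}{\binom{t + \lambda}{\lambda}} \right) \right], \qquad t \in [0:\Lambda].
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:ens}.
\end{proof}

The last statement concerns the MAN placement, which is recalled in Section~\ref{sec:ach}.

\begin{theorem}\label{thm:man}
Take any connectivity, and let $K'_\lambda$ be the number of users that read exactly $\lambda$ caches. Under the MAN placement with parameter $t \in [0:\Lambda]$, every delivery scheme has
\begin{equation}
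    R \ge \sum_{\lambda = 0}^{\Lambda - t} \frac{K'_\lambda}{\binom{\Lambda}{\lambda}} \frac{\binom{\Lambda}{t + \lambda}}{\binom{\Lambda}{t}}.
\end{equation}
If $\binom{\Lambda}{\lambda}$ divides $K'_\lambda$ for every $\lambda$, the generalized combinatorial topology attains this bound.
\end{theorem}

\begin{proof}
See Section~\ref{sec:man}.
\end{proof}

\section{Achievability Proof of Theorem~\ref{thm:main}}\label{sec:ach}

We recall the scheme of~\cite{MKR, BE}.

\subsection{Description of the Scheme}

Let $t \in [0:\Lambda]$. The MAN placement cuts each file $W_n$ into equal subfiles $W_{n, \cT}$, one for each $t$-subset $\cT$ of $[\Lambda]$, and stores $W_{n, \cT}$ in the caches of $\cT$. Each cache receives a fraction $t/\Lambda$ of the library, so $M = tN/\Lambda$ suffices.

Let $d(\cU, j)$ be the request of the $j$-th user whose set of caches is $\cU$. For every $\lambda$, every $j \in [K_\lambda]$ and every set $\cS$ of $t + \lambda$ caches, the server sends
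\begin{equation}\label{eq:xor}
    \bigoplus_{\cU \subseteq \cS : \, |\cU| = \lambda} W_{d(\cU, j), \, \cS \setminus \cU}.
\end{equation}
A subfile that the user $(\cU, j)$ lacks has an index $\cT$ disjoint from $\cU$, so it is a term of the sum for $\cS = \cU \cup \cT$. Any other term of this sum has an index $\cS \setminus \cU'$ with $\cU' \ne \cU$ and $|\cU'| = |\cU|$. That index meets $\cU$, so the user knows the term and can cancel it.

\subsection{Performance Calculation}

There are $\sum_\lambda K_\lambda \binom{\Lambda}{t + \lambda}$ sums, each of $B/\binom{\Lambda}{t}$ bits, so the load is $f(t)$. Dividing the files between the schemes for $t$ and $t + 1$ achieves $\bar f(\Lambda M/N)$ for every rational $M$. Other values of $M$ are approached from below, using the continuity of $\bar f$.\qed

\section{Converse Proof of Theorem~\ref{thm:main}}\label{sec:conv}

Fix a scheme with uncoded placement and load $R$. Given a linear order of the caches, write $\cU \prec \cT$ if every cache of $\cU$ comes strictly before every cache of $\cT$. This holds trivially if either set is empty. Define
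\begin{equation}
    Y(\cT) = |\{k \in [K] : \cU_k \prec \cT\}|.
\end{equation}

\subsection{Constructing the Bound}

\begin{lemma}\label{lem:late}
For every connectivity and every order of the caches,
\begin{equation}\label{eq:late}
    R \ge \frac{1}{NB} \sum_x Y(\cT_x).
\end{equation}
\end{lemma}

\begin{proof}
Fix a demand with distinct entries. Call a position $x$ \emph{late} if it lies in the file requested by a user $k$ with $\cU_k \prec \cT_x$, and let $J$ be the number of late positions.

Take two libraries that differ, but only at late positions. Among the positions where they differ, choose one whose first copy comes earliest in the order, with uncached positions ranked after all caches. The user requesting this position reads only caches that come before that copy, so it sees the same cache contents under both libraries. Since it must output two different files, the two transmissions differ. Hence the $2^J$ libraries that are zero outside the late positions have distinct transmissions, and $RB \ge J$.

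Add this inequality over the $N$ demands $d_k \equiv k + s \pmod N$, $s \in [N]$, whose entries are distinct because $K \le N$. Each user requests each file exactly once, so a position $x$ is late for exactly $Y(\cT_x)$ of these demands. This gives~\eqref{eq:late}.
\end{proof}

\subsection{Averaging the Bound}

In any order, a pair $\cU \prec \cT$ with $|\cU| = \lambda$ and $|\cT| = t$ is just a set of $t + \lambda$ caches cut after its first $\lambda$ elements. Thus there are $\binom{\Lambda}{t + \lambda}$ such pairs, and for the generalized combinatorial topology
\begin{equation}\label{eq:cut}
    \sum_{|\cT| = t} Y(\cT) = \sum_\lambda K_\lambda \binom{\Lambda}{t + \lambda}.
\end{equation}
Now choose the order uniformly at random. Relabeling the caches preserves the topology, so the $\binom{\Lambda}{t}$ terms on the left have the same mean. Therefore
\begin{equation}\label{eq:mean}
    \E[Y(\cT)] = f(|\cT|) \qquad \text{for all } \cT \subseteq [\Lambda].
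\end{equation}

\subsection{Minimizing the Bound}\label{sec:min}

For nonempty $\cT$, the value $Y(\cT)$ depends only on the first cache of $\cT$, and it cannot decrease when that cache is replaced by a later one. Hence $Y(\cT) = \min_{c \in \cT} Y(\{c\})$, where the empty minimum is $K$. Applying~\eqref{eq:mean} to the sets $[t]$ and $[t] \cup \{\Lambda\}$ gives
\begin{equation}\label{eq:convex}
    f(t) - f(t + 1) = \E\Big[ \big( Y([t]) - Y(\{\Lambda\}) \big)^+ \Big], \qquad 0 \le t < \Lambda.
\end{equation}
The right side is non-negative, and it is non-increasing in $t$ because the minimum $Y([t])$ is. So $\bar f$ is non-increasing and convex. The expectation of~\eqref{eq:late}, Jensen's inequality and~\eqref{eq:memory} now yield, in this order,
\begin{equation}\label{eq:end}
    R \ge \frac{1}{NB} \sum_x f(|\cT_x|) \ge \bar f\left( \frac{1}{NB} \sum_x |\cT_x| \right) \ge \bar f\left( \frac{\Lambda M}{N} \right).
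\end{equation}
Theorem~\ref{thm:main} is proved.\qed

\begin{example}[$\Lambda = 4$, one user for each pair of caches]
A bit whose first copy is in the first, second, third or fourth cache of the order has $Y = 0$, $0$, $1$ or $3$, and an uncached bit has $Y = 6$. The mean of the smallest of $t$ values drawn without replacement from $(0, 0, 1, 3)$ is $1, \frac16, 0, 0$ for $t = 1, 2, 3, 4$. Together with $f(0) = 6$, these are the optimal loads.
\end{example}

\begin{remark}
The cut in~\eqref{eq:cut} explains why the bounds meet. For distinct demands and any order, each sum~\eqref{eq:xor} contains exactly one late subfile, namely the one for which $\cU$ consists of the first $\lambda$ caches of $\cS$. The scheme thus sends exactly one bit per late position.
\end{remark}

\begin{remark}\label{rem:error}
Suppose that the library is uniformly random and that, for each demand, all users decode correctly with probability at least $p > 0$. In the proof of Lemma~\ref{lem:late}, fix the bits outside the late positions in any way. Among the resulting $2^J$ libraries, those decoded correctly still have distinct transmissions. Hence $p \le 2^{RB - J}$, and the bounds~\eqref{eq:late} and~\eqref{eq:end} lose at most $B^{-1} \log_2(1/p)$. The converse therefore holds as $B \to \infty$ for vanishing error probability, and even for any fixed error probability below one.
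\end{remark}

\section{Proof of Theorem~\ref{thm:ens}}\label{sec:ens}

Lemma~\ref{lem:late} holds for every connectivity and order, and Section~\ref{sec:min} uses no property of their distribution except~\eqref{eq:mean}. It is thus enough to couple a uniform member of $\cB_{\cI}$ with an order so that $\E[Y(\cT)] = g(|\cT|)$ for all $\cT$.

Begin with an independent uniform order, and let $t = |\cT|$. The ensemble treats its $P$ admissible sets $\cU$ alike, so $\E[K_{\cU}] = K/P$ for each of them. By linearity and~\eqref{eq:mean}, the mean of $Y(\cT)$ is the sum of the first terms in~\eqref{eq:g}. Now, whenever all $K$ users read the same set $\cU$, move the caches of $\cU$ to the front of the order. This case has probability $1/|\cB_{\cI}|$ for each admissible $\cU$. If $\cU$ meets $\cT$, then $Y(\cT)$ remains zero. If $\cU$ is one of the $\binom{\Lambda - t}{\lambda}$ sets of size $\lambda$ disjoint from $\cT$, the move raises the probability of $\cU \prec \cT$ from $1/\binom{t + \lambda}{\lambda}$ to one. These increases, each multiplied by $K/|\cB_{\cI}|$, add up to the second terms in~\eqref{eq:g}.\qed

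\section{Proof of Theorem~\ref{thm:man}}\label{sec:man}

Under the MAN placement, Lemma~\ref{lem:late} reads $R \ge \binom{\Lambda}{t}^{-1} \sum_{|\cT| = t} Y(\cT)$. Choose the order uniformly at random. The expected number of $t$-sets $\cT$ with $\cU \prec \cT$ is the same for all $\lambda$-sets $\cU$. By the cut used for~\eqref{eq:cut}, these expectations add up to $\binom{\Lambda}{t + \lambda}$. Each user with $\lambda$ caches therefore contributes $\binom{\Lambda}{t + \lambda}/\binom{\Lambda}{\lambda}$ to the mean of the sum, which proves the bound. The scheme of Section~\ref{sec:ach} attains it when $K_\lambda = K'_\lambda/\binom{\Lambda}{\lambda}$.\qed

\section{Conclusions}\label{sec:concl}

The optimal load of the generalized combinatorial topology is the expected number of users whose caches all precede the first copy of a bit. This description supplies the lower bound, its agreement with the scheme and its convexity, and it extends to connectivity ensembles with little extra work. It also shows that the combinatorial topology cannot be improved upon under the MAN placement. Whether another topology does better with a placement tailored to it is not addressed here.

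\end{document}
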